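\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\ph}[1]{{}^p\mathcal H^{#1}}
\newcommand{\pt}{{}^p\tau}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}

\title{Decomposition, Radon transform and fibrations by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the decomposition and relative Hard Lefschetz theorems with coefficients in a polarized variation of Hodge structure, including the fact that the summands again come from polarized variations. A Radon transform in one variable, applied to each coordinate of the base, moves the problem to the generic point of a family of punctured lines, where Zucker's theorem solves it.
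\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a projective map $f:X\to V$ between complex algebraic varieties, and the intermediate extension $M$ of a polarized variation of Hodge structure given on a smooth open subset of $X$. According to the decomposition theorem, $Rf_*M$ is a direct sum of shifted intermediate extensions of polarized variations. We prove it in the form stated by El Zein, L\^e and Ye \cite[Theorem 1.1, Corollary 1.2]{ELY}.

The essential case is the projection $\PP^1\times V\to V$. Over a dense open subset of $V$ this is Hodge theory on curves, and the difficulty lies in the constituents of the direct image which have smaller support. We remove them with an exact functor which acts on one coordinate of $V$ and spreads every support over that coordinate. Both the functor and its inversion formula are integrals over lines. Hodge theory on curves therefore also shows that a perverse sheaf comes from variations of Hodge structure if and only if its transform does.

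\subsubsection*{Earlier work}
For coefficients of geometric origin the theorem is due to Beilinson, Bernstein, Deligne and Gabber \cite{BBD}. De Cataldo and Migliorini \cite{dCM} proved it for constant coefficients by classical Hodge theory. The general case is due to Saito \cite{Sa1,Sa2}. His direct image theorem also rests on Zucker's theorem \cite{Z}, but it requires the theory of Hodge modules, and degenerations in several variables are needed to make $M$ a Hodge module. The proof in \cite{ELY} is an induction on strata. It uses fibrations by normal crossing divisors, mixed Hodge theory with coefficients in all dimensions, and local purity.

The closest work, and the simplest proof we know for coefficients of geometric origin, is that of Wen \cite{W}. He uses universal cyclic covers to turn perverse sheaves into local systems, and applies Deligne's theorems to smooth projective families. The principle of giving full support to all constituents by an exact transform is his, and Lemma \ref{radon} below is his Proposition 2.2 with parameters. The underlying twisted Radon transform is older \cite{DE}. In dimension one it is Katz's middle convolution \cite{Ka,Ar}, and its role here resembles that of the Fourier transform in \cite{La}.

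What we add is to transform one variable at a time, and to show that the transform preserves the class of coefficients in both directions. This covers variations which are not geometric, and it produces the variations on the summands. It also shortens three steps of \cite{W}. Families of curves replace families of arbitrary dimension. Full support follows from looking at one stalk, instead of from a rank formula proved with characteristic classes. Hard Lefschetz follows from an Euler class, instead of from the universal hyperplane argument of \cite{BBD}.

\subsubsection*{Hodge theory}
A \emph{variation} means a polarizable variation of rational Hodge structure on a smooth variety whose local system is admissible, that is, quasi-unipotent at infinity after pull-back to any smooth curve. Admissibility is automatic in the presence of a lattice. Besides the theorems of Schmid and Zucker recalled in Section \ref{S4}, we use three classical facts.
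\begin{itemize}
\item[(V1)] The local system of a variation is semisimple, and its isotypic components, over $\Q$ or $\C$, are subvariations. If the local system is constant, so is the variation (\cite[\S7]{Sc}, \cite[1.12, 1.13]{D87}).
\item[(V2)] A local system which is admissible on a dense open subset is admissible. Higher direct images with proper support of an admissible local system are admissible wherever they are local systems \cite{K}.
\item[(V3)] If a local system on a smooth variety underlies a variation on a dense open subset, this variation extends to the whole variety (\cite[9.5]{G}, \cite[4.11]{Sc}).
\end{itemize}
The $L^2$ theory of \cite{CKS,KK1,KK2} enters only in Theorem \ref{hodge}, whose statement concerns the Hodge structure defined by that theory. The local purity theorem of \cite{ELY} is neither used nor reproved.

\subsubsection*{Plan}
We first state the results and the two propositions on which they rest. Section \ref{S2} deduces the decomposition from these propositions, which are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} treats the Hodge structure on hypercohomology.

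\subsection{Statements}
We write $D(X)$ for the bounded derived category of algebraically constructible sheaves of $\Q$-vector spaces. Functors are derived, except where the contrary is stated. If $L$ is a local system on a dense smooth open subset of an irreducible closed subvariety $Z$, then $\IC_Z(L)$ is the intermediate extension of $L[\dim Z]$.

\begin{defn}
A perverse sheaf is \emph{pure of weight $w$} if it is a finite direct sum of objects $\IC_Z(L)$, where $L$ underlies a variation of weight $w-\dim Z$. A complex $K$ is \emph{split} if $K\simeq\bigoplus_i\ph i(K)[-i]$. It is \emph{pure of weight $w$} if it is split and each $\ph i(K)$ is pure of weight $w+i$.
\end{defn}

Purity is here a property and not a structure. By Tate twist, it is unchanged when $w$ is replaced with $w+2$.

\begin{thm}[Decomposition]\label{main}
Let $f:X\to V$ be projective, $\eta$ the class of a relatively ample line bundle, and $M$ a perverse sheaf on $X$, pure of weight $a$. Put $K=f_*M$ and $P^i=\ph i(K)$.

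i) $K$ is pure of weight $a$. In particular $K\simeq\bigoplus_iP^i[-i]$.

ii) Hard Lefschetz: $\eta^i:P^{-i}\to P^i$ is an isomorphism for all $i\geq0$.
\end{thm}

\subsubsection{Intersection morphisms}
Fix a Whitney stratification of $V$ with connected strata for which $K$ is constructible, for instance one underlying a Thom--Whitney stratification of $f$ adapted to $M$. For a stratum $i_S:S\to V$ of dimension $l$, put
\begin{equation}\label{int}
\LL^i_S=\im\bigl(\HH^{i-l}(i_S^!K)\to\HH^{i-l}(i_S^*K)\bigr),\qquad P^i_S=\IC_{\overline S}(\LL^i_S).
\end{equation}
By proper base change, these are the local systems defined in \cite{ELY}. Let $i_d:V_d\to V$ be the union of the strata of dimension at most $d$, and $k_d:V-V_d\to V$ its complement.

\begin{cor}\label{strata}
i) $P^i=\bigoplus_SP^i_S$, and $\LL^i_S$ underlies a variation of weight $a+i-\dim S$ on $S$.

ii) In the exact sequence
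$\ph i(i_{d*}i_d^!K)\xrightarrow{\alpha}P^i\xrightarrow{\rho}\ph i(k_{d*}k_d^*K)$
we have
\[
\im\alpha=\bigoplus_{\dim S\leq d}P^i_S,\qquad
\im\rho\simeq\bigoplus_{\dim S>d}P^i_S=k_{d!*}k_d^*P^i,
\]
so that $P^i\simeq\im\alpha\oplus\im\rho$. The second sum is also the image of $\ph i(k_{d!}k_d^*K)\to P^i$.

iii) $P^{-i}$ is dual to $P^i$, compatibly with i). The local system $\LL_S^{-i}$ is dual to $\LL^i_S$, and $\eta^i:\LL_S^{-i}\to\LL_S^i$ is an isomorphism for $i\geq0$.
\end{cor}

\subsubsection{Hypercohomology}
Suppose that $V\subset\PP^n$ is projective, with hyperplane class $\lambda$, and that $M=\IC_X(L)$ for a polarized variation $L$. Choose a projective resolution $\pi:X'\to X$ on which $L$ is defined outside a simple normal crossing divisor. Then $H^k(X',\IC_{X'}(L))$ has a Hodge structure of weight $a+k$, given by harmonic forms \cite{CKS,KK2}. The perverse filtration of a map and its graded pieces $\Gr_i$ are those defined by the truncations $\pt_{\leq i}$ of the direct image.

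\begin{thm}\label{hodge}
i) The perverse filtration of $\pi$ consists of Hodge substructures, and $H^k(X,M)$ is a Hodge substructure of $\Gr_0H^k(X',\IC_{X'}(L))$.

ii) For this structure the perverse filtration of $f$ consists of Hodge substructures, and
\[
\Gr_iH^{i+j}(X,M)=H^j(V,P^i)=\bigoplus_SH^j(V,P^i_S)
\]
is an orthogonal decomposition of a polarized Hodge structure of weight $a+i+j$. The polarization is defined by Poincar\'e duality and the Lefschetz operator $\eta+\lambda$.

iii) The variation on $\LL^i_S$ can be chosen with the following fibres. Let $N$ be a general linear subspace of codimension $l=\dim S$, and $v\in S\cap N$. Then $(\LL^i_S)_v$ is the Hodge substructure of $\Gr_iH^i(f^{-1}N,M[-l])$ which ii) attaches to the point $v$.
\end{thm}

\subsection{Fibrations by lines}
The Hodge theory of curves is used in the following generic form.

\begin{prop}\label{curves}
Let $B$ be irreducible, $p:\PP^1\times B\to B$ the projection, and $M$ a perverse sheaf on $\PP^1\times B$, pure of weight $w$. On some dense open subset of $B$, each $\ph i(p_*M)$ is pure of weight $w+i$.
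\end{prop}

\subsection{The transform}
The next proposition allows us to pass from a dense open subset to the whole base.

\begin{prop}\label{transform}
There are a smooth connected variety $A$ and, for every variety $B$, a triangulated functor $\Phi:D(\PP^1\times B)\to D(A\times B)$ with the following properties.

a) $\Phi$ is exact for the perverse t-structures, and commutes with direct image by proper maps $B\to B'$.

b) If $Q$ is a simple perverse sheaf whose support has image $Z$ in $B$, then $\Phi Q$ is simple with support $A\times Z$.

c) A perverse sheaf $M$ is pure of weight $w$ if and only if $\Phi M$ is pure of weight $w+6$.
\end{prop}

\section{Proof of the decomposition theorem}\label{S2}

\subsection{Pure perverse sheaves}

\begin{lem}\label{formal}
a) A perverse sheaf is pure of weight $w$ if and only if it is semisimple and its isotypic components are pure of weight $w$.

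b) Purity of a perverse sheaf is a Zariski local property, and is preserved by intermediate extension along a locally closed embedding. If $u$ is smooth of relative dimension $d$, then $u^*[d]$ preserves purity and adds $d$ to the weight.

c) Suppose moreover that $u$ has connected fibres and has sections Zariski locally on its target. Then $u^*[d]$ is exact and fully faithful on perverse sheaves, and its image is stable under subquotients. If $u^*M[d]$ is pure of weight $w+d$, then $M$ is pure of weight $w$.
\end{lem}

\begin{proof}
Part a) follows from (V1). There are no nonzero morphisms between objects $\IC_Z(L)$ with different $Z$. Hence local decompositions by support are unique and glue, and the condition on $L$ concerns only a dense open subset of $Z$. This proves that purity is local. The rest of b) is clear, since $u^*[d]$ commutes with intermediate extension.

The first assertion of c) is \cite[4.2.5, 4.2.6.2]{BBD}. An exact fully faithful functor reflects semisimplicity, because retractions onto subobjects descend. Finally, if $u^*L$ generically underlies a variation, we extend it by (V3) and restrict it to a local section of $u$.
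\end{proof}

\subsection{The crucial case}\label{crucial}
\emph{Let $p:X\to V$ be the projective bundle of a vector bundle of rank two. If $M$ is a pure perverse sheaf of weight $w$, then $p_*M$ is pure of weight $w$.}

We first show that $P=\ph i(p_*M)$ is pure of weight $w+i$. By Lemma \ref{formal} b), we may assume that the bundle is trivial and that $V$ is affine. We then embed $V$ in $(\PP^1)^n$ and replace $M$ by its intermediate extension. So let $V=(\PP^1)^n$ and $X=\PP^1\times V$.

Apply $\Phi$ successively to the $n$ factors of $V$, and call the composite $\Psi$. By Proposition \ref{transform} a),
\[
\Psi P=\ph i(p_*\Psi M),
\]
where on the right $p$ is the projection $\PP^1\times A^n\to A^n$. By c), $\Psi M$ is pure of weight $w+6n$. By Proposition \ref{curves}, $\Psi P$ is pure of weight $w+6n+i$ on a dense open subset $U\subset A^n$. By a) and b), every simple constituent of $\Psi P$ has support $A^n$. Hence $\Psi P$ is the intermediate extension of its restriction to $U$, and is pure. By c) again, $P$ is pure of weight $w+i$.

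It remains to see that $p_*Q$ is split for each simple summand $Q$ of $M$. If $Q=p^*Q'[1]$, then $p_*Q=Q'[1]\oplus Q'[-1]$. Otherwise $p_*Q$ is perverse. Indeed it lies in perverse degrees $[-1,1]$, and $\ph{-1}$ and $\ph1$ correspond to the largest subobject and quotient of $Q$ coming from $V$ \cite[4.2.4, 4.2.6]{BBD}. \qed

\subsection{Projective bundles}\label{bundles}
\emph{Let $f:X\to V$ be the projective bundle of a vector bundle of rank $r+1$. Then $f_*$ preserves pure complexes of weight $w$.}

We argue by induction on $r$, and may assume $r\geq2$. It suffices to treat an isotypic pure perverse sheaf $M$. If $M=f^*M'[r]$, then $M'$ is pure of weight $w-r$ by Lemma \ref{formal} c), and $f_*M=\bigoplus_{k=0}^rM'[r-2k]$ is pure of weight $w$. Assume therefore that the simple constituent of $M$ does not come from $V$.

Let $b:G\to X\times_VX$ be the blow-up of the diagonal $\Delta$, with projections $p_1,p_2:G\to X$. A point of $G$ is a pair of points in a fibre of $f$ together with a line containing both. So $p_1$ and $p_2$ are each the composite of a $\PP^1$-bundle and a $\PP^{r-1}$-bundle. By induction, $p_{2*}p_1^*M$ is pure of weight $w$. The blow-up formula $b_*\Q=\Q\oplus\bigoplus_{k=1}^{r-1}\Q_\Delta[-2k]$ gives
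\[
p_{2*}p_1^*M=f^*f_*M\oplus\bigoplus_{k=1}^{r-1}M[-2k].
\]
In each perverse degree, the two terms on the right have no constituent in common. By Lemma \ref{formal} a) and c), $\ph i(f_*M)$ is pure of weight $w+i$.

A direct summand of a split complex is split: compose a splitting with the inclusion and the projection. Thus $f^*f_*M$ is split, and is the sum of the $f^*\ph i(f_*M)[-i]$. By the projective bundle formula, $f_*f^*f_*M$ is split and has $f_*M$ as a summand. So $f_*M$ is split. \qed

\subsection{Hard Lefschetz}\label{HL}
\emph{Theorem \ref{main} ii) holds for the projection $f:\PP^r\times V\to V$ and the hyperplane class $\eta$.}

For $i=1$ the following argument is the familiar relation between Hard Lefschetz and the resolution of a cone (see \cite{dCM2}). Let $i\geq1$, and let $u:Y\to\PP^r\times V$ be the total space of $\OO(-1)^{\oplus i}$, with zero section $z$. It is closed in $\PP^r\times\C^{(r+1)i}\times V$. Let $g:Y\to\C^{(r+1)i}\times V$ be the projection, and let $s$ be the embedding of $V$ as $0\times V$.

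By \ref{bundles}, the complex $C=g_*u^*M[i]$ is a direct sum of shifted simple perverse sheaves. Outside $s(V)$ the map $g$ is a closed embedding, so $C$ is perverse there. Hence $C=C'\oplus s_*C''$, where $C'$ is perverse and has no constituent supported in $s(V)$. Then $\ph0(s^!C')=\ph0(s^*C')=0$, and therefore
\[
\ph0(s^!C)\longrightarrow\ph0(s^*C)
\]
is an isomorphism. Now $g^{-1}(s(V))$ is the zero section. By base change, $s^!C\to s^*C$ is the image under $f_*$ of
\[
M[-i]=z^!u^*M[i]\longrightarrow z^*u^*M[i]=M[i].
\]
This map is the product with the Euler class $(-\eta)^i$. So $\eta^i:P^{-i}\to P^i$ is an isomorphism. \qed

\subsection{Arbitrary projective morphisms}

\begin{proof}[Proof of Theorem \ref{main}]
The purity of $P^i$ and assertion ii) are local on $V$. Locally $X$ is closed in $\PP^r\times V$, and the hyperplane class is a positive multiple of $\eta$. So both follow from \ref{bundles} and \ref{HL}. By Deligne's criterion (\cite[1.5]{D68}, applied to the perverse t-structure), ii) implies that $K$ is split.
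\end{proof}

\begin{proof}[Proof of Corollary \ref{strata}]
The direct summands of $K$ are constructible for the given stratification. Hence $K\simeq\bigoplus_{k,T}\IC_{\overline T}(L^k_T)[-k]$, where $T$ runs over the strata and $L^k_T$ is a local system on $T$. By (V3), $L^k_T$ underlies a variation of weight $a+k-\dim T$.

Let $S$ have dimension $l$. For $T\neq S$, the complex $i_S^!\IC_{\overline T}(L_T^k)$ lies in degrees $>-l$, and $i_S^*\IC_{\overline T}(L^k_T)$ in degrees $<-l$. These summands contribute nothing to the image \eqref{int}. For $T=S$ the intersection morphism is the identity. So $\LL^i_S=L^i_S$, which proves i).

The maps in ii) are functorial in $K$, so they can be computed on each summand $P^i_S[-i]$. If $\dim S\leq d$, this summand is supported in $V_d$. If $\dim S>d$, then $P^i_S$ has no nonzero subobject or quotient supported in $V_d$. This gives ii).

A polarization identifies $M$ with its Verdier dual, and so $P^{-i}$ with the dual of $P^i$. This isomorphism and $\eta^i$ respect supports, which gives iii).
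\end{proof}

\section{The Radon transform}\label{S3}

We prove Proposition \ref{transform}, using only Lemma \ref{formal} and Proposition \ref{curves}.

\subsection{Inversion}
In this subsection the coefficients may be $\Q$ or $\C$. Let $n\geq1$ and
\[
E=\C^{n+1}-\{0\},\qquad I=\{(v,u)\in E\times E:\ u\cdot v=1\},
\]
where $u\cdot v=\sum u_kv_k$. The projections $p(v,u)=v$ and $q(v,u)=u$ are bundles of affine spaces of dimension $n$. For any variety $B$, define
\[
\RR:D(E\times B)\to D(E\times B),\qquad\RR K=q_!p^*K[n].
\]
This functor commutes with inverse images and proper direct images in $B$.

Let $\chi$ be a nontrivial local system of rank one on $\C^*$. Call $K$ \emph{$\chi$-homogeneous} if its inverse image under the scaling action $\C^*\times E\times B\to E\times B$ is isomorphic to $\chi\boxtimes K$. This property passes to perverse truncations. It also passes to perverse subquotients: by \cite[4.2.6.2]{BBD}, every subquotient of $\chi[1]\boxtimes K$ has the form $\chi[1]\boxtimes K'$, and $K'$ is recovered by restriction to $1\in\C^*$. Since $I$ is stable under $(v,u)\mapsto(t^{-1}v,tu)$, the functor $\RR$ takes $\chi$-homogeneous complexes to $\chi^{-1}$-homogeneous ones.

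\begin{lem}[compare {\cite[Proposition 2.2]{W}}]\label{radon}
On homogeneous complexes, $\RR\RR\simeq\mathrm{id}$ and $\RR$ is t-exact. It takes simple homogeneous perverse sheaves to simple ones. The supports of a homogeneous $K$ and of $\RR K$ have the same image in $B$, and this image is closed.
\end{lem}

\begin{proof}
For given $v,v'\in E$, the set of $u$ with $u\cdot v=u\cdot v'=1$ is an affine space of dimension $n$ if $v=v'$, and of dimension $n-1$ if $v,v'$ are independent. Otherwise it is empty. Restriction to $v=v'$ thus gives a natural morphism $\RR\RR K\to K$. The stalk of its cone at $(v',b)$ is, up to shift,
\[
R\Gamma_c\bigl((E-\C^*v')\times\{b\},K\bigr).
\]
This vanishes, because $E-\C^*v'$ is fibred in orbits and $R\Gamma_c(\C^*,\chi)=0$.

As $p$ is smooth and $q$ is affine, $\RR$ preserves ${}^pD^{\geq0}$ \cite[4.1.2]{BBD}. Let $K$ be perverse and homogeneous. Then $\RR$ takes the morphism $\RR K\to\pt_{\geq1}\RR K$ to a morphism from $K$ to an object of ${}^pD^{\geq1}$, which is zero. Since $\RR$ is faithful on homogeneous complexes, $\pt_{\geq1}\RR K=0$.

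So $\RR$ is an exact equivalence between two categories of perverse sheaves which are stable under subquotients, and it preserves simplicity. The supports are $\C^*$-stable and $E/\C^*$ is compact, so their images in $B$ are closed. The images agree because $K$ and $\RR K$ vanish over the same open subsets of $B$.
\end{proof}

\subsection{Purity}
For the rest of this section $n=1$, and $\chi$ is the rational local system with monodromy $-1$. It is a variation of weight $0$.

\begin{lem}\label{rpure}
If a homogeneous perverse sheaf $N$ is pure of weight $w$, then $\RR N$ is pure of weight $w+1$.
\end{lem}

\begin{proof}
We may assume $N$ isotypic. Then $\RR N$ is isotypic, with irreducible support $Z$, and it suffices to prove its purity on a dense open subset of $Z$. Replace $B$ by the common image of the two supports, and then by a smooth dense open subset. We may thus assume that $Z/\C^*\subset\PP^1\times B$ is smooth over $B$, of relative dimension $e=0$ or $1$. Put
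\[
I_Z=\{(v,u,b):\ (u,b)\in Z,\ u\cdot v=1\}.
\]
The map $(v,u,b)\mapsto(v,[u],b)$ is an open embedding into $E\times Z/\C^*$. Hence $p:I_Z\to E\times B$ is smooth of relative dimension $e$, and $N'=p^*N[e]$ is pure of weight $w+e$.

The map $(v,u,b)\mapsto([v],u,b)$ is an open embedding $j:I_Z\to\PP^1\times Z$. Its complement is the section $\sigma$ defined by $u\cdot v=0$. Let $\bar q:\PP^1\times Z\to Z$ be the projection. We have
\[
\RR N|_Z=\ph{1-e}(\bar q_*j_!N'),\qquad 0\to\sigma_*C\to j_!N'\to j_{!*}N'\to0,
\]
for some perverse sheaf $C$ on $Z$. By Proposition \ref{curves}, $\ph{1-e}(\bar q_*j_{!*}N')$ is generically pure of weight $w+1$. So it remains to check that, generically, $C$ does not contribute.

If $e=0$, this holds because $\bar q_*\sigma_*C=C$ lies in perverse degree $0$. If $e=1$, take a general point $(u,b)$ of $Z=E\times B$, and a vector $v_\infty\neq0$ with $u\cdot v_\infty=0$. On a $\C^*$-stable neighbourhood of $(v_\infty,b)$, the complex $N$ is a shifted local system, possibly zero. A small loop around $\sigma(u,b)$ in the fibre of $\bar q$ has the form $t\mapsto v_0+tv_\infty$, with $|t|$ large. In this neighbourhood it is homotopic to the loop $t\mapsto tv_\infty$ in an orbit. So $N'$ has monodromy $-1$ around $\sigma$, and $C$ vanishes near $(u,b)$.
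\end{proof}

\subsection{Proof of Proposition \ref{transform}}
Let $W$ be the four-dimensional space of binary cubic forms, and $A=E\times W$. The map
\[
h:A\to\PP^1\times\C,\qquad(v,c)\mapsto([v],c(v))
\]
is smooth, has fibres $\C^*\times\C^3$, and has local sections. Let $\kappa$ be the extension of $\chi$ by zero to $\C$, so that $\kappa[1]=\IC_\C(\chi)$. For $K\in D(\PP^1\times B)$, put
\[
TK=h^*(K\boxtimes\kappa[1])[4],\qquad\Phi K=\RR\,TK,
\]
where $\RR$ is taken with parameter space $W\times B$. Since $c$ has odd degree, $TK$ is homogeneous. Concretely, for general $(u,c)$, the stalk of $\Phi K$ is the shifted anti-invariant cohomology, with coefficients in $K$, of the genus one curve $y^2=c(v)(u\cdot v)$.

The functor $K\mapsto K\boxtimes\kappa[1]$ is t-exact and fully faithful on perverse sheaves, and takes $\IC_Z(L)$ to $\IC_{Z\times\C}(L\boxtimes\chi)$. If $L\boxtimes\chi$ generically underlies a variation, so does $L$, by (V3) and restriction to $1\in\C$. Together with Lemma \ref{formal}, this shows that $T$ is t-exact and preserves simplicity, and that $M$ is pure of weight $w$ if and only if $TM$ is pure of weight $w+5$.

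Property a) now follows from Lemma \ref{radon} and proper base change. Property c) follows from Lemma \ref{rpure}, applied to $TM$ in one direction and to $\Phi M$ in the other, since $\RR\Phi M\simeq TM$ and weights matter only modulo $2$.

We prove b). By Lemma \ref{radon}, $N=\Phi Q$ is simple. Its support is irreducible and $\C^*$-stable, and maps onto $W\times Z$. Suppose that it is smaller than $E\times W\times Z$. Then, for general $(c,b)\in W\times Z$, the restriction of $N$ to $E\times\{(c,b)\}$ is nonzero and supported on finitely many orbits. Choose $u$ with $N_{(u,c,b)}\neq0$. The cubic $c$ has three distinct roots in $\PP^1$, so there is a $v$ with
\[
c(v)=0,\qquad u\cdot v=1.
\]
The line $\{u':u'\cdot v=1\}$ meets each orbit at most once. Hence $N_{(u,c,b)}[1]$ is a direct summand of the stalk of $\RR N$ at $(v,c,b)$. But $\RR N\simeq TQ$, whose stalks vanish where $c(v)=0$. This is a contradiction. \qed

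\section{Logarithmic complexes on a family of curves}\label{S4}

We prove Proposition \ref{curves}, by the standard argument which puts parameters into Zucker's theorem. In this section $j_*L$ denotes the underived direct image.

\subsection{The theorems of Schmid and Zucker}
Let $L$ be a polarized variation of weight $b$ on the complement of a smooth divisor $D$ in a complex manifold, with unipotent monodromy around $D$. Its Hodge bundles extend to subbundles $F^p\VV$ of Deligne's canonical extension $\VV$ \cite[4.12]{Sc}.

Suppose that the manifold is a compact curve $C$, and let $j:C-D\to C$. Filter the logarithmic complex $\Omega=[\VV\to\Omega^1_C(\log D)\otimes\VV]$ by
\[
F^p\Omega=[F^p\VV\to\Omega^1_C(\log D)\otimes F^{p-1}\VV].
\]
Zucker proves the following \cite[Theorem 7.12 and \S13]{Z}. The maps $H^k(C,F^p\Omega)\to H^k(C-D,L_\C)$ are injective. For $k=0,1$, their images induce on the subspace $H^k(C,j_*L)$ a Hodge structure of weight $b+k$. It is polarized by the form obtained from the polarization of $L$ and, for $k=1$, the cup product.

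\subsection{Proof of Proposition \ref{curves}}
We may assume that $B$ is smooth and $M=\IC_Z(L)$, and we shrink $B$ freely. If $Z\neq\PP^1\times B$, we may assume $Z$ empty or finite \'etale over $B$, with $L$ defined on all of $Z$. The assertion is then clear.

Otherwise $L$ is a variation of weight $b=w-\dim B-1$ on the complement of a divisor $D$, finite and \'etale over $B$. Then $M=j_*L[\dim B+1]$, and $\ph{k-1}(p_*M)=L^k[\dim B]$, where $L^k$ is the local system with fibres $H^k(\PP^1,j_*L_s)$. We must show that $L^k$ underlies a variation of weight $b+k$. Now $L^1$ and $L^2$ are quotients of $R^1p_*j_!L$ and $R^2p_*j_!L$, and $L^0$ is dual to $L^2$. So all three are admissible by (V2), and it suffices to construct the variation for $k=0,1$.

Choose $m$ such that the $m$-th powers of the monodromies around $D$ are unipotent. Enlarge $D$ so that its degree is divisible by $m$. After shrinking $B$, there is a cyclic cover $C\to\PP^1\times B$ of degree $m$, totally ramified along $D$. The local system $L^k$ is the invariant part of its analogue for $C\to B$. We may therefore work on $C$, with unipotent monodromy.

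Form the relative logarithmic complex $\Omega$, filtered as above. The functions
\[
s\mapsto\dim H^k(C_s,F^p\Omega_s),\qquad s\mapsto\dim H^k(C_s,\Omega_s/F^p)
\]
are upper semicontinuous. By Zucker's theorem their sum is the constant $\dim H^k(C_s-D_s,L)$, so both are constant. Hence the spaces $H^k(C_s,F^p\Omega_s)$ form holomorphic subbundles $F^p$ of the flat bundle with fibres $H^k(C_s-D_s,L_\C)$ \cite[II.6]{D70}. The construction of the Gauss--Manin connection as a connecting morphism \cite{KO} gives $\nabla F^p\subset\Omega_B^1\otimes F^{p-1}$.

Finally, intersect with the flat subbundle $L^k\otimes\OO_B$. The dimensions of its intersections with $F^p$ and $F^{b+k+1-p}$ are upper semicontinuous and add up to the rank of $L^k$. They are therefore constant. We obtain a filtration by holomorphic subbundles which satisfies transversality, and Zucker's polarization is rational and flat. \qed

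\section{Hodge structures on intersection cohomology}\label{S5}

We deduce Theorem \ref{hodge} from Theorem \ref{main}. Nothing in the preceding sections depends on this one.

\subsection{The normal crossing case}
Call $(X,L)$ a \emph{normal crossing pair} if $X$ is smooth and projective, and $L$ is a polarized variation on the complement of a simple normal crossing divisor $Y$. Write $IH^k(X,L)=H^k(X,\IC_X(L))$. We also allow direct summands of complexified variations. We say that an operator of degree two \emph{polarizes} a graded Hodge structure with a pairing if it satisfies Hard Lefschetz and the Hodge--Riemann relations. We use the following results, on which \cite{ELY} also relies.
\begin{itemize}
\item[(H1)] Give $X-Y$ a K\"ahler metric of Poincar\'e type. The forms which, together with their derivatives, are locally $L^2$ on $X$ form a fine complex representing $\IC_X(L)\otimes\C$ up to shift. Poincar\'e duality is given by integration. Harmonic projection preserves Hodge types and defines a Hodge structure on $IH^k(X,L)$. The pairing and first Chern classes are morphisms, and ample classes polarize \cite{CKS,KK2}.
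\item[(H2)] The Hodge filtration is induced by the filtration of the holomorphic intersection complex which is generated by the extended Hodge bundles (\cite[Theorem 1]{KK1}; see also \cite{Mo}). In particular it does not depend on the metric or on $Y$, and restriction to a smooth subvariety transversal to $Y$ is a morphism of Hodge structures.
\end{itemize}

\subsection{The perverse filtration}
The next lemma follows the method of \cite{dCM}.

\begin{lem}\label{filt}
Let $f:X\to V\subset\PP^n$ be a map of projective varieties, and $M=\IC_X(L)$ with $L$ a polarized variation. Suppose that $H=H^*(X,M)$ is a graded Hodge structure for which the Poincar\'e pairing and first Chern classes are morphisms, and which is polarized by every ample class. Then the perverse filtration of $f$ consists of Hodge substructures, and $\eta+\lambda$ polarizes $\Gr H$.
\end{lem}

\begin{proof}
By Theorem \ref{main} for the map from $V$ to a point, $\lambda^j:H^{-j}(V,P^i)\to H^j(V,P^i)$ is an isomorphism. Hence $W_m=\bigoplus_k\pt_{\leq k+m}H^k$ is the weight filtration of the nilpotent operator $\lambda$. It is built from kernels and images of powers of $\lambda$, so it consists of Hodge substructures.

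Split the perverse filtration by Hodge substructures, $H=\bigoplus H_i$, and let $g_\epsilon$ act on $H_i$ by $\epsilon^{-i}$. For small rational $\epsilon>0$ the class $\epsilon^2\eta+\lambda$ is ample. The operator $\lambda$ preserves the filtration, $\eta$ raises it by at most $2$, and $H_i$ is orthogonal to $H_{i'}$ for $i+i'<0$. Therefore, as $\epsilon\to0$, the operator $g_\epsilon(\epsilon^2\eta+\lambda)g_\epsilon^{-1}$ tends to the operator $\eta+\lambda$ of $\Gr H$, and the transported pairing tends to the perfect pairing of $\Gr H$.

On $\Gr H$, the operators $\eta$ and $\lambda$ belong to commuting actions of $\mathfrak{sl}_2$, so their sum satisfies Hard Lefschetz. The primitive subspaces thus converge. The limiting Hodge--Riemann forms are semidefinite and nondegenerate, hence definite.
\end{proof}

\subsection{Families}
We combine Theorem \ref{main} with Deligne's argument on the fixed part \cite[4.1]{D71}.

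\begin{lem}\label{family}
Let $g:\mathcal X\to B$ be smooth and projective, with $B$ smooth, connected and quasi-projective. Let $L$ be a polarized variation outside a relative simple normal crossing divisor. Then the Hodge structures $IH^k(X_s,L)$ form a variation on $B$.
\end{lem}

\begin{proof}
Let $\VV$ be their local system. By Corollary \ref{strata}, it underlies some variation $\VV'$. Extend $g$ to projective compactifications, so that $\overline{\mathcal X}$ and $L'=L\otimes g^*\VV'^\vee$ form a normal crossing pair. By Theorem \ref{main}, a shift of $\IC(\VV\otimes\VV'^\vee)$ is a summand of the direct image of $\IC(L')$. Its lowest hypercohomology group is the space $\Hom(\VV',\VV)$ of morphisms of local systems. Hence restriction gives a surjection
\[
IH^{k-\dim B}(\overline{\mathcal X},L')\longrightarrow\Hom(\VV',\VV).
\]
By (H2), its composite with the inclusion into $\Hom(\VV'_s,\VV_s)$ is a morphism of Hodge structures for every $s$. So $\Hom(\VV',\VV)$ has a polarizable Hodge structure for which the evaluation $\Hom(\VV',\VV)\otimes\VV'\to\VV$ is a morphism on every fibre. The evaluation is flat and surjective. Thus $\VV$, with its given Hodge structures, is a quotient of a variation.
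\end{proof}

\subsection{The decomposition by supports}
After a twist by a local system of rank one, the supports are separated by monodromy. We then let the twist tend to the trivial one.

\begin{prop}\label{supports}
Let $(X,L)$ be a normal crossing pair, $f:X\to\PP^n$ a morphism, and $K=f_*\IC_X(L)$. Then each $H^j(P^i_S)$ is a Hodge substructure of $H^j(P^i)=\Gr_iIH^{i+j}(X,L)$.
\end{prop}

\begin{proof}
We use complex coefficients and induction on $\dim X$. Fix a splitting $K=\bigoplus P^i_S[-i]$; the operator $\lambda$ respects it. Choose a general linear form $u_0$. Its hyperplane $\Pi$ is transversal to the strata, and $f^{-1}\Pi$ is smooth and transversal to $Y$. Put $\C^n=\PP^n-\Pi$. For a perverse sheaf $P$, Artin's theorem gives
\begin{equation}\label{artin}
H^j_c(\C^n,P)=0\quad(j<0),\qquad H^j(\C^n,P)=0\quad(j>0).
\end{equation}

\emph{Step 1: reduction to primitive classes of degree $0$.}
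For $j<0$, restriction embeds $H^j(P^i)$ in $H^j(\Pi,P^i)$, as a Hodge structure by (H2). The perverse sheaves $P^i_S|_\Pi[-1]$ are intermediate extensions from the disjoint sets $S\cap\Pi$. So the case $j<0$ follows by induction, and the case $j>0$ by applying $\lambda^j$. The Lefschetz decomposition of $H^0(P^i)$ respects both Hodge structures and supports. It therefore remains to treat the image of $H^0(P^i_S)$ in $H^0(P^i)/\lambda H^{-2}(P^i)$. It suffices to prove the following claim, and then pass to $\Gr_i$.

\begin{center}
\emph{The image of $H^0(P^i_S)$ in $\overline H=H^i(K)/\lambda H^{i-2}(K)$ is a Hodge substructure.}
\end{center}

Choose an open ball $O\subset\C^n$ so large that $H_c^*(O,K)=H^*_c(\C^n,K)$ and $H^*(\C^n,K)=H^*(O,K)$. By \eqref{artin} and Hard Lefschetz, the kernel of $H^*(K)\to H^*(\C^n,K)$ is the image of $\lambda$. Dually, the image of $H^*_c(\C^n,K)\to H^*(K)$ is the kernel of $\lambda$. Thus $\overline H$ embeds in $H^i(O,K)$, and every primitive class in $H^0(P^i_S)$ comes from $H^0_c(O,P^i_S)$.

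\emph{Step 2: the twisted case.}
Let $U\subset E$ be a dense open set of linear forms $u$ over which the divisors $Y\cup f^{-1}\{uu_0=0\}$ have relative simple normal crossings. For $t=1/m$ with $m\geq2$, let $\chi_t$ be the unitary local system on $\C^*$ with monodromy $e^{2\pi\sqrt{-1}\,t}$. Let $\kappa_t$ be the extension by zero of $(u/u_0)^*\chi_t$ to $\PP^n$, and $L_t=L\otimes f^*\kappa_t$. By transversality $\IC_X(L_t)=\IC_X(L)\otimes f^*\kappa_t$, so $IH^*(X,L_t)=H^*(K\otimes\kappa_t)$.

Let $Q$ be a simple summand of some $P^k$, and $\varpi:E\to\PP^n$ the projection. Let $\widetilde Q$ be the extension by zero of $\varpi^*Q[1]\otimes u_0^*\chi_t^{-1}$ across $u_0=0$. As $\Pi$ is transversal to the strata and $\chi_t$ is nontrivial, this is the intermediate extension. So $\widetilde Q$ is simple and homogeneous, and it determines the support of $Q$. The stalk of $\RR\widetilde Q$ at $u$ is $R\Gamma(\PP^n,Q\otimes\kappa_t)[n+1]$.

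By Lemma \ref{radon}, the $\RR\widetilde Q$ are simple perverse sheaves, and they are not isomorphic when the supports of the $Q$ differ. Over $U$ their cohomology is locally constant, being a summand of $IH^*(X,L_t)$. Hence
\begin{equation}\label{twisted}
IH^i(X,L_t)=\bigoplus_SH^0(P^i_S\otimes\kappa_t),
\end{equation}
and as $u$ varies in $U$, no two summands have an irreducible local system in common. By Lemma \ref{family} and (V1), the summands of \eqref{twisted} are Hodge substructures.

\emph{Step 3: the limit $t\to0$.}
Fix $u\in U$ such that $u/u_0$ has no zero on $\overline O$. Fix a Poincar\'e metric on the complement of $Y\cup f^{-1}\{uu_0=0\}$. Regard $L_t$ as the smooth bundle of $L$, with the same metric and Hodge decomposition, and with connection $D_t=D-\sqrt{-1}\,t\,d\theta$, where $\theta=\arg(u/u_0)\circ f$. Over $O$ the function $\theta$ has a bounded determination, and multiplication by $e^{\sqrt{-1}\,t\theta}$ identifies $L$ with $L_t$.

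Let $\beta\in H^0(P^i_S)$ be primitive. Lift it to $H^0_c(O,P^i_S)$, and represent the lift by a closed $L^2$ form $\omega$ with compact support in $f^{-1}O$. Then $e^{\sqrt{-1}\,t\theta}\omega$ is $D_t$-closed, and its class lies in the summand $S$ of \eqref{twisted}. Let $\omega_t^p$ be the Hodge components of its harmonic projection. They satisfy $\|\omega^p_t\|\leq\|\omega\|$. By Step 2, the restrictions of their classes to $O$ lie in $H^0(O,P^i_S)$. These restrictions add up to $\beta|_O$.

Along a subsequence, each $\omega^p_t$ has a weak limit $\omega^p$. It is an $L^2$ form of the same Hodge type. It is $D$-closed, because $D_t-D$ tends to zero uniformly on compact sets. So its class $\beta^p\in H^i(K)$ has that Hodge type. Integration against closed $L^2$ forms with compact support in $f^{-1}O$ shows that $[\omega^p_t]|_O$ tends to $\beta^p|_O$. Therefore
\[
\beta^p|_O\in H^0(O,P^i_S),\qquad\sum_p\beta^p|_O=\beta|_O.
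\]
Recall that $\overline H$ embeds in $H^i(O,K)$, compatibly with the splitting. So the $\beta^p$ give the Hodge components of the image of $\beta$ in $\overline H$, and these lie in the image of $H^0(P^i_S)$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}
i) The sheaf $M$ is the summand with full support of $\ph0(K')$, where $K'=\pi_*\IC_{X'}(L)$. Apply Lemma \ref{filt} and Proposition \ref{supports} to $\pi$.

ii) A $\pi$-ample class induces the zero map $M\to\ph2(K')$, since the target vanishes generically. So Lemma \ref{filt} for $\pi$ shows that every ample class of $X$ polarizes $H^*(X,M)$. Hence Lemma \ref{filt} applies to $f$ and $M$.

In the diagram $K'\leftarrow\pt_{\leq0}K'\to M$, the first arrow is a split monomorphism and the second is a split epimorphism. By i), both induce morphisms of Hodge structures on hypercohomology. After applying $f_*$, both respect perverse filtrations and supports, and on $\Gr_i$ they remain injective and surjective respectively. Proposition \ref{supports} for $f\pi$ therefore implies that $H^j(V,P^i_S)$ is a Hodge substructure. The spaces $\bigoplus_{i,j}H^j(V,P^i_S)$ are stable under $\eta$ and $\lambda$. By Corollary \ref{strata} iii), they are mutually orthogonal for Poincar\'e duality. So they are orthogonal for the polarization.

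iii) Let $B$ be the variety of pairs $(N,v)$ with $v\in S\cap N$ and $N$ in a sufficiently small dense open subset of the Grassmannian. Lemma \ref{family} applies to the family of varieties $(f\pi)^{-1}N$ over $B$. By transversality, the decompositions for $\pi$ and $f$ restrict to decompositions over each $N$. They exhibit the inverse image of $\LL^i_S$ on $B$ as a subquotient of the local system $IH^i((f\pi)^{-1}N,L)$. By i) and ii), this is a Hodge subquotient on each fibre, hence a variation of weight $a+i-l$.

The variety $B$ is open in a Grassmann bundle over $S$, and our local system is constant along its fibres. By (V1), the variation descends to a dense open subset of $S$. By (V3), it extends to $S$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} D. Arinkin, \emph{Fourier transform and middle convolution for irregular D-modules}, arXiv:0808.0699.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

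\bibitem{CKS} E. Cattani, A. Kaplan, W. Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987), 217--252.

\bibitem{DE} A. D'Agnolo, M. Eastwood, \emph{Radon and Fourier transforms for D-modules}, Adv. Math. 180 (2003), 452--485.

\bibitem{dCM} M. A. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem{dCM2} M. A. de Cataldo, L. Migliorini, \emph{The decomposition theorem, perverse sheaves and the topology of algebraic maps}, Bull. Amer. Math. Soc. 46 (2009), 535--633.

\bibitem{D68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem{D70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

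\bibitem{D71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{D87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 1--19.

\bibitem{ELY} F. El Zein, D. T. L\^e, X. Ye, \emph{Decomposition, purity and fibrations by normal crossing divisors}, arXiv preprint, November 2018.

\bibitem{G} P. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem{K} M. Kashiwara, \emph{Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA 28 (1981), 757--773.

\bibitem{KK1} M. Kashiwara, T. Kawai, \emph{Hodge structure and holonomic systems}, Proc. Japan Acad. Ser. A 62 (1986), 1--4.

\bibitem{KK2} M. Kashiwara, T. Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. RIMS 23 (1987), 345--407.

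\bibitem{Ka} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

\bibitem{KO} N. Katz, T. Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968), 199--213.

\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{Mo} T. Mochizuki, \emph{$L^2$-complexes and twistor complexes of tame harmonic bundles}, arXiv:2204.10443.

\bibitem{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{Sc} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{W} X. Wen, \emph{Cyclic covers, perverse sheaves and the decomposition theorem}, arXiv:2612.50960.

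\bibitem{Z} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476.

\end{thebibliography}
\end{document}
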